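# A short proof of the contractibility of spaces of metrics on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler and Kleiner proved that two spaces of metrics on a closed orientable 3-manifold are contractible whenever they are nonempty: the metrics of positive scalar curvature, and the round or cylindrical metrics. We give a much shorter proof of both results. We use the same singular Ricci flows, but replace partial homotopies by globally defined metrics that agree with a background wherever the curvature is large. For positive scalar curvature the background is the flow itself, so no rounding is needed. Hatcher's theorem is not used.

## 1. Introduction

This paper gives a new proof of the main results of Bamler and Kleiner [BK19]. Throughout, $M$ is a closed, connected, orientable 3-manifold. Let $\mathrm{Met}_{PSC}(M)$ be its space of metrics of positive scalar curvature (PSC). Let $\mathrm{Met}_{CC}(M)$ be its space of metrics locally isometric to the unit sphere $S^3$ or to the unit cylinder $S^2\times\mathbb R$. Both carry the $C^\infty$ topology.

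**Theorem 1.1.** *If $\mathrm{Met}_{PSC}(M)$ is nonempty, then it is contractible.*

**Theorem 1.2.** *If $\mathrm{Met}_{CC}(M)$ is nonempty, then it is contractible.*

For a spherical space form, Theorem 1.2 is equivalent to the Generalized Smale Conjecture, which says that $\mathrm{Isom}(M)\to\mathrm{Diff}(M)$ is a homotopy equivalence [BK23, Lemma 2.2].

Marques [Ma] showed that $\mathrm{Met}_{PSC}(M)/\mathrm{Diff}(M)$ is path connected, by undoing the surgeries in Perelman's flow. Hatcher [Hat] proved the Smale Conjecture for $S^3$, and [BK23] deduced the other space forms except $\mathbb{RP}^3$ from that case. The two theorems above were proved in [BK19], and Carlotto and Li [CL] adapted the method to manifolds with boundary. I know of no other proof of Theorem 1.1.

Both theorems follow from an extension result.

**Theorem 1.3.** *Suppose that $M$ admits a PSC metric. Let $(M^s)_{s\in K}$ be a bundle with fiber $M$ and structure group $\mathrm{Diff}(M)$ over a finite simplicial complex $K$, and let $L\subset K$ be a subcomplex.*

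- **(P)** *Every fiberwise PSC metric over $L$ extends to a fiberwise PSC metric over $K$.*
- **(C)** *Every fiberwise metric over $L$ with values in $\mathrm{Met}_{CC}$ extends to a fiberwise conformally flat PSC metric over $K$.*

The deformation theorem for bundles, [BK19, Theorem 9.1], is also a consequence; see Corollary 8.1.

### Discussion of the proof

Extend the given metrics arbitrarily over $K$ and run the singular Ricci flow on each fiber. We look for PSC metrics on the entire time-slices that equal the flow where the curvature scale is below some $r$. After extinction there is nothing to construct, so we work backward in time.

To go back by a short step, we leave the metric unchanged on the thick part and interpolate between two nearby slices of the flow just outside it. This enlarges the set on which the metric differs from the flow. However, necks widen backward in time, and this more than makes up for the loss. The compensation fails only near the tips of Bryant solitons, where a local lemma restores agreement with the flow. So the same condition, with the same $r$, holds after every step.

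Since the metrics are defined on whole slices, nothing has to be reconciled when a thin region becomes thick. This removes the partial homotopies of [BK19], their nested domains and modification moves, the $\mathcal R$-structures, and relative PSC-conformality. The induction in time also concerns only one flow. Passing to families is a separate, short induction over simplices.

Several ideas come from [BK19]: backward induction along singular flows, scales that depend on the dimension of a simplex, the special role of Bryant tips, and the inflation of a small ball. The charts in Section 4, the rounding in Section 5 and the final conformal step are streamlined versions of constructions there. No result of [BK19] is used. Lemma 6.1 is a relative of the Gromov–Lawson–Chernysh theorem [GL, Ch], and its logarithmic cutoff goes back to Kobayashi [Ko]. The induction over simplices follows the pattern of Michael's selection theorem [Mi].

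### Organization of the paper

Section 3 states the results we quote, and Section 4 defines continuity for families of flows. Section 5 constructs the background in Case (C) and is not needed for Theorem 1.1. Section 6 proves the local lemma for caps. The main argument is in Section 7, and the theorems are deduced in Section 8.

## 2. Conventions

Families are continuous in $C^\infty_{\mathrm{loc}}$, and conformal flatness is meant locally. The scale of a metric is $\rho=R^{-1/2}$ where $R>0$, and $\rho=\infty$ elsewhere.

We treat the two parts of Theorem 1.3 together. In Case (P) a metric is **good** if it is PSC. In Case (C) it is **good** if it is PSC and conformally flat. Both conditions are local.

For $u>0$, the metric $u^4h$ is PSC if and only if $\mathcal L_hu:=-8\Delta u+Ru>0$. This is a convex condition on $u$. We fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$.

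## 3. Preliminaries

### 3.1. $\kappa$-solutions

Fix $\kappa>0$. A **model** is a pointed time-slice of an orientable 3-dimensional $\kappa$-solution, with $R=1$ at the base point.

- **(K1)** The models form a compact space in the pointed smooth topology [P1, §11].
- **(K2)** A noncompact model is a round cylinder, its $\mathbb Z_2$-quotient, or a Bryant soliton [Br]. A compact model has positive sectional curvature, and is either round or a rotationally symmetric $S^3$ or $\mathbb{RP}^3$ [BK21, BDS].

A point $x$ is **$\varepsilon$-canonical** if the metric, rescaled by $\rho(x)^{-2}$, is $\varepsilon$-close in $C^{[1/\varepsilon]}$ to a model on the ball of radius $1/\varepsilon$ about $x$.

Let $(\mathbb R^3,\bar g)$ be the Bryant soliton with $R(0)=1$. The origin is the only critical point of $R$, and it is a nondegenerate maximum. At infinity, $R$ decays like the inverse of the distance and the geometry becomes cylindrical. In conformal coordinates,
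$$\bar g=v(z)^4g_{\rm cyl},\qquad z=\log|x|,\qquad g_{\rm cyl}=dz^2+g_{S^2}.$$
We write $B_a=\{|x|\le e^a\}$. Since the end is asymptotically cylindrical, there is $a_0$ with
$$|v'|,\ |v''|\le v/100\qquad\text{for } z\ge a_0. \tag{3.1}$$

### 3.2. Singular Ricci flows

Fix the bundle of Theorem 1.3, and extend the given metrics to an arbitrary fiberwise metric over $K$. Each fiber is the initial slice of a unique singular Ricci flow $(\mathcal M^s,g^s)$ [KL, BK22]. This is a 4-manifold with a time function, a time vector field $\partial_t$, and metrics on the slices $\mathcal M^s_t$ that satisfy the Ricci flow equation along $\partial_t$. Singular points do not belong to $\mathcal M^s$. Trajectories of $\partial_t$ are called **worldlines**.

We use four facts.

- **(F1)** All $\mathcal M^s$ are empty after a uniform time, and the sets $\{\rho\ge r\}\subset\mathcal M^s$ are compact. See [KL, Theorem 1.3] and [BK23, Theorem 2.16]; the extinction comes from [P2].
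- **(F2)** There is $\kappa>0$ with the following property. If $x_i\in\mathcal M^{s_i}$ and $\rho(x_i)\to0$, then the pointed slices rescaled by $\rho(x_i)^{-2}$ subconverge to a model. See [KL, Theorem 1.3] and [BK23, Theorem 2.14].
- **(F3)** If $s_i\to s$, there are time-preserving embeddings $\Phi_i$ of open sets exhausting $\mathcal M^s$ into $\mathcal M^{s_i}$ such that:
  - $\Phi_i^*g^{s_i}\to g^s$ and $\Phi_i^*\partial_t\to\partial_t$ smoothly on compact sets;
  - at time $0$, $\Phi_i\to\mathrm{id}$ in a local trivialization of the bundle;
  - for $r'<r$ and large $i$, the set $\Phi_i(\{\rho\ge r'\})$ contains $\{\rho\ge r\}$.

  See [BK22, Theorem 1.5 and its Addendum] and [BK23, Theorem 2.15]. We call the $\Phi_i$ **comparison maps**.
- **(F4)** In each component of a slice, all but finitely many points lie on worldlines that reach time $0$ [KL, Theorem 1.13].

By (F1), a worldline continues as long as $\rho$ stays bounded below, and the maximum principle shows that PSC is preserved. For initial metrics in $\mathrm{Met}_{CC}$, the singular flow is the classical one and stays round or cylindrical.

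A scale is called **small** if it lies below a threshold independent of $s$. By (K1) and (F2), at small scales we have
$$|\nabla^j\mathrm{Rm}|\le C_j\rho^{-2-j},\qquad|\partial_t\rho^2|\le C,\qquad|\partial_t^2\rho^2|\le C\rho^{-2}, \tag{3.2}$$
for any fixed range of $j$. Likewise, for each $A$ there is $c(A)>0$ such that, when $\rho(x)$ is small, the ball $B(x,A\rho(x))$ has bounded geometry at scale $\rho(x)$ and
$$c(A)\rho(x)\le\rho\le\rho(x)/c(A)\quad\text{on this ball}. \tag{3.3}$$

### 3.3. Two results of Hamilton

**(H1)** [H82] On a closed 3-manifold with $\mathrm{Ric}>0$, the Ricci flow preserves $\mathrm{Ric}>0$ and is smooth until $\min R\to\infty$. The normalized flow converges exponentially to a round metric. The estimates are locally uniform in the initial metric, so the normalized flow depends continuously on the initial metric and on $t\in[0,\infty]$.

**(H2)** [H97, §C2] There is $\delta>0$ such that every $\delta$-neck $(N,\gamma)$ has, near its center, a *normal parametrization* by $S^2\times I$, unique up to isometries of $g_{\rm cyl}$. Its cross-sections have constant mean curvature and are parametrized conformally with center of mass at the origin. Two further normalizations fix their relative rotation and the coordinate $z$. The construction uses the implicit function theorem and ordinary differential equations, and is continuous in $\gamma$.

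If the cross-sections have area $4\pi f(z)^2$, we set $\gamma^\circ=f^2g_{\rm cyl}$. This metric is canonical and rotationally symmetric. If $\gamma$ is rotationally symmetric, then its conformal parametrization is normal, so $\gamma^\circ=\gamma$.

## 4. Families of singular Ricci flows

A **chart** over an open set $O\subset K$ is a family of time-preserving open embeddings $\psi_s:W\to\mathcal M^s$, $s\in O$, such that
$$\Phi_i^{-1}\circ\psi_{s_i}\to\psi_s\quad\text{in }C^\infty_{\rm loc}$$
for every sequence $s_i\to s$ in $O$ and every choice of comparison maps. By (F3), the metrics $\psi_s^*g^s$ and the transition maps between charts are continuous in $s$.

A family of metrics on the slices is called continuous if it is continuous in charts. We require only continuity in $t$, not smoothness. At time $0$ this is the usual continuity in the bundle.

**Lemma 4.1.** *Let $W\subset\mathcal M^{s_0}$ be open and relatively compact. There is a chart with domain $W$ over a neighborhood of $s_0$ such that $\psi_{s_0}=\mathrm{id}$. If $W\supset\{\rho\ge r/2\}$, then $\psi_s(\{\rho\ge r/2\})\supset\{\rho\ge r\}$ for $s$ near $s_0$.*

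*Proof.* Trivialize the bundle near $s_0$, and let $y\in\mathcal M^{s_0}_{t_0}$. By (F4), $y$ lies within the injectivity radius of a point $x^{s_0}(t_0)$, where $x^s(t)$ denotes the worldline of some $x\in M$ in $\mathcal M^s$. Identify $T_xM$ with the tangent space of the slice at $x^s(t)$ by the flow of $\partial_t$, and put
$$e_s(\xi,t)=\exp_{x^s(t)}\xi .$$
This map is obtained by solving ordinary differential equations determined by $g^s$ and $\partial_t$. By (F3), $e_s\circ e_{s_0}^{-1}$ is therefore a chart on a neighborhood of $y$, for $s$ near $s_0$.

Cover $\overline W$ by finitely many such charts and choose a subordinate partition of unity. Define $\psi_s(y)$ as the Riemannian center of mass, in the slice, of the images of $y$ with these weights. The center of mass is natural and continuous in the metric, so $\psi_s$ has the required convergence property. In particular $\Phi_i^{-1}\psi_{s_i}\to\mathrm{id}$ near $\overline W$ whenever $s_i\to s_0$. This shows that $\psi_s$ is an embedding for $s$ near $s_0$. Together with (F3), it also gives the last assertion. ∎

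## 5. Rounding

**Proposition 5.1.** *There are constants $\varepsilon,\Lambda>0$ and a rule that assigns to each Riemannian 3-manifold $(N,\gamma)$ a good metric $\Pi\gamma$ on its set of $\varepsilon$-canonical points, such that:*

(a) *The germ of $\Pi\gamma$ at $x$ depends only on the restriction of $\gamma$ to $B(x,\Lambda\rho(x))$. The dependence is continuous and commutes with diffeomorphisms.*

(b) *If that ball is round, cylindrical, or isometric to a ball in a rescaled Bryant soliton, then $\Pi\gamma=\gamma$ near $x$.*

*Proof.* In Case (P), take $\Pi\gamma=\gamma$. Consider Case (C).

On a closed component $C$ set $d=\mathrm{diam}(C)\max_CR^{1/2}$, and set $d=\infty$ on other components. This quantity is continuous under pointed convergence. By (K1), if $d$ is large and $\varepsilon$ is small, then a large ball about any $\varepsilon$-canonical point is as close as we wish to a ball in a noncompact model.

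*Step 1: Long components.* Choose $A_0$ so that all points of $\bar g$ at distance at least $A_0$ from the origin are centers of $\delta/2$-necks. We also require that the necks centered within distance $2A_0$ stay within distance $5A_0/2$.

Fix $\delta'\ll\min(\delta,1/A_0)$. A **tip** is a critical point $o$ of $R$ at which $\gamma$ is $\delta'$-close, after rescaling, to $(\mathbb R^3,\bar g,0)$. The balls $B(o,4A_0\rho(o))$ about distinct tips are disjoint. On each of them, let $\gamma^{\rm av}$ be the $O(3)$-average of $\gamma$ in exponential coordinates, and put
$$\gamma'=\gamma^{\rm av}+\zeta\Big(\frac{\mathrm{dist}(o,\cdot)}{A_0\rho(o)}-3\Big)(\gamma-\gamma^{\rm av}).$$
Elsewhere put $\gamma'=\gamma$.

A metric close enough to a Bryant soliton has exactly one tip, and by nondegeneracy this tip moves continuously. A metric close enough to the cylinder or its quotient has none. By (K2), there is thus $A>10$ such that the following holds near $\varepsilon$-canonical points with $d>A$, if $\varepsilon$ is small. The metric $\gamma'$ depends continuously on $\gamma$. Moreover, every point outside the balls $B(o,A_0\rho(o))$ is the center of a $\delta$-neck of $\gamma'$, possibly in a double cover. Define
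$$\Pi_0\gamma=\begin{cases}\gamma'&\text{on the balls }B(o,2A_0\rho(o)),\\ (\gamma')^\circ&\text{outside the balls }B(o,A_0\rho(o)).\end{cases}$$
The two expressions agree on the overlap by (H2). The result is locally rotationally symmetric, hence conformally flat.

Each model with $d>A$ is rotationally symmetric, and its tips are centers of rotation. So $\Pi_0$ leaves it unchanged. By (K1), we can therefore make $\Pi_0\gamma$ as close to $\gamma$ as we wish on $\{d\ge2A\}$ by decreasing $\varepsilon$. In particular it is PSC there.

*Step 2: Short components.* Put $\gamma''=\gamma+\zeta(d/A-2)(\Pi_0\gamma-\gamma)$. The models with $d\le5A$ form a compact set and have positive sectional curvature. So, for small $\varepsilon$, the metric $\gamma''$ has positive sectional curvature on every component with $d\le4A$ that contains an $\varepsilon$-canonical point.

Choose a continuous function $\tau:[0,\infty]\to[0,\infty]$ equal to $\infty$ on $[0,3A]$ and to $0$ on $[4A,\infty]$. Let $\Pi\gamma$ be the result of evolving $\gamma''$ by the normalized Ricci flow for time $\tau(d)\,\mathrm{vol}^{2/3}$. It is good in each range:

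- If $d\le3A$, it is round.
- If $3A\le d\le4A$, the universal cover of $\gamma''=\Pi_0\gamma$ is a symmetric tube between two symmetric caps. It is therefore $O(3)$-invariant, and the flow preserves this symmetry.
- If $d\ge4A$, then $\Pi\gamma=\Pi_0\gamma$.

Assertion (a) follows from (H1) and (H2) when $\Lambda$ is large in terms of $A,A_0,\delta'$ and $\varepsilon\ll1/\Lambda$. Assertion (b) follows from the construction, since round components have $d\le\pi\sqrt6<A$. ∎

## 6. Standardizing a metric on a cap

**Lemma 6.1.** *Let $a\ge a_0$, let $P$ be a compact metric space, and let $P_0\subset P$ be closed. Let $(h^p)_{p\in P}$ be a family of good metrics on $B_{a+3}$ with $h^p=\bar g$ for $p$ near $P_0$. Then there is a homotopy through good metrics to a family that equals $\bar g$ on $B_a$. The homotopy is stationary near $\partial B_{a+3}$, and for $p$ near $P_0$.*

*Proof.* Translate $z$ so that $a=0$.

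*Step 1: We make all $h^p$ conformal to $\bar g$ on a small ball, without moving those that equal $\bar g$.*

*Case (P).* For large $b$, set $\chi=\zeta(-z/b-1)$, and for $\lambda\in[0,1]$ set
$$h_\lambda=h+\lambda\chi(\bar g-h),\qquad f=R_h-R_{h_\lambda}.$$
The metrics $h_\lambda$ are uniformly equivalent to the Euclidean metric, and $|x|^j|\partial^j\chi|\le C/b$ for $j=1,2$. Hence $f$ is supported in $B_{-b}$ and $|f|\le C/(b|x|^2)$.

By Hardy's inequality $\int\varphi^2/|x|^2\le4\int|\partial\varphi|^2$, the operator $\mathcal L_{h_\lambda}$ is uniformly coercive on $H^1_0(B_3)$ for large $b$. The same inequality gives $\|f\|_{H^{-1}}\le C\||x|f\|_{L^2}\to0$ as $b\to\infty$. Solve
$$\mathcal L_{h_\lambda}w=f,\qquad w|_{\partial B_3}=0.$$
Then $\mathcal L_{h_\lambda}(1+w)=R_h>0$. By coercivity the maximum principle applies, so $1+w>0$.

As $b\to\infty$ we have $w\to0$ in $H^1$, uniformly in $p$ and $\lambda$. By elliptic regularity, $w\to0$ in $C^2$ on $\{1\le z\le2\}$. So for large $b$ the metrics
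$$\big(1+\zeta(2-z)w\big)^4h_\lambda$$
are PSC. They equal $h$ if $\lambda=0$ or $h=\bar g$. For $\lambda=1$ they are conformal to $\bar g$ on $B_{-2b}$.

*Case (C).* By Liouville's theorem, there is a unique germ of a conformal map $G_p:(B_3,h^p)\to(\mathbb R^3,\bar g)$ at $0$ with the following normalization. It fixes $0$, its differential there is a positive symmetric matrix and an isometry, and its conformal factor is critical there. This normalized developing map depends continuously on $p$, and is the identity if $h^p=\bar g$.

The maps $(1-\lambda)\mathrm{id}+\lambda G_p$ are embeddings on a uniform small ball. Cut off the time-dependent vector field that generates them, and push $h^p$ forward by its flow.

*Step 2: We inflate the small ball.* After Step 1, and renaming $b$, we have $h^p=F_p^4g_{\rm cyl}$ near $B_{-b}$. Here $\mathcal L_{g_{\rm cyl}}F_p>0$ and $F_p=O(e^{z/2})$ in $C^2(g_{\rm cyl})$. Recall that a function $F(z)>0$ defines a PSC metric $F^4g_{\rm cyl}$ if and only if $F''<F/4$.

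Call $u>0$ an **$\ell$-factor** for $h^p$ if $u=1$ on $\{z\ge2\}$, the metric $u^4h^p$ is PSC, and
$$u^4h^p=v(z+\ell)^4g_{\rm cyl}\quad\text{on }B_{-\ell}.$$
For fixed $\ell$ and $p$ these factors form a convex set. We construct two kinds.

(i) *For $h^p=\bar g$ and every $\ell\ge0$.* Let $\tau_\ell$ be the convolution of $\max(z,\min(z+\ell,1))$ with an even mollifier that is supported in $(-1,1)$ and bounded by $1$. Then $\tau_\ell=z+\ell$ for $z\le-\ell$, and $\tau_\ell=z$ for $z\ge2$. In between, $\tau_\ell\ge0$, $0\le\tau_\ell'\le1$ and $|\tau_\ell''|\le1$. By (3.1), $(v\circ\tau_\ell)''\le(v\circ\tau_\ell)/50$ there. So $(v\circ\tau_\ell)/v$ is an $\ell$-factor. It is continuous in $\ell$ and equals $1$ for $\ell=0$.

(ii) *For every $p$ and one large $\ell=\ell_1$.* Let $U=v\exp(-\frac14\int_0^z\zeta)$. For $z\ge0$, (3.1) gives
$$U''/U\le\tfrac1{100}+\tfrac1{200}+\tfrac1{16}<\tfrac14 .$$
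Thus $\mathcal L_{g_{\rm cyl}}U>0$ everywhere, and $U\to0$ in $C^2$ as $z\to\infty$. On $B_{-b}$, replace $F_p$ by
$$\zeta(z+\ell_1)F_p+\zeta(-b-z)\,U(z+\ell_1).$$
Where the first cutoff varies, $F_p\to0$ in $C^2$ as $\ell_1\to\infty$, while $\mathcal L_{g_{\rm cyl}}U(z+\ell_1)$ is bounded below. Where the second cutoff varies, $U(z+\ell_1)\to0$ in $C^2$, while $\mathcal L_{g_{\rm cyl}}F_p$ is bounded below. Elsewhere the function is a sum of one or two strict supersolutions. For large $\ell_1$ this defines an $\ell_1$-factor, continuous in $p$.

Choose a continuous $\mu:P\to[0,2]$ that vanishes near $P_0$ and equals $2$ wherever $h^p\ne\bar g$. Put $\ell(p)=\min(\mu(p),1)\ell_1$. Where $\mu\le1$, let $u_p$ be the factor (i). Where $1\le\mu\le2$, interpolate linearly from (i) to (ii).

Finally, let $\Theta_\ell$ be the radial diffeomorphism $z\mapsto z-\ell(1-\zeta(z))$ of $B_3$. The required homotopy is
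$$\Theta_{\lambda\ell(p)}^*\big((1-\lambda+\lambda u_p)^4h^p\big),\qquad\lambda\in[0,1].$$
These metrics are PSC by convexity, and they are conformally flat if $h^p$ is. For $\lambda=1$ they equal $v(z)^4g_{\rm cyl}$ on $B_0$. ∎

## 7. Admissible metrics

### 7.1. Definition and grafting

From now on, $\rho$ and all balls refer to the flow metric $g$. By (F2) we can fix $r_*,\varepsilon_1>0$ and $m\ge2$ with the following property. Call a metric $\gamma$ on a slice a **background** if
$$\rho^j|\nabla^j(\gamma-g)|\le\varepsilon_1\quad\text{on }\{\rho\le r_*\},\qquad 0\le j\le m.$$
Then $\Pi\gamma$ is defined at all points of small scale, for every background $\gamma$.

We enlarge $\Lambda$ so that Proposition 5.1(a) holds for all backgrounds with balls measured by $g$, with room to spare. Write $c=c(\Lambda)$ for the constant in (3.3).

**Definition 7.1.** For small $r$, an **$r$-admissible metric** on $\mathcal M^s$ is a continuous family $h=(h_t)$ of good metrics on the slices such that $h=\Pi g$ on $\{\rho\le r\}$.

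If $s\in L$, then $g^s$ is itself $r$-admissible for every small $r$.

One construction moves such metrics both in time and in the parameter. Let $N_1,N_2$ be two slices, or two whole flows, with backgrounds $\gamma_1,\gamma_2$. Identify an open set $W$ with open subsets of both. Let $Z\subset W$ be compact and let $\chi:W\to[0,1]$ be a compactly supported cutoff. Assume:

1. $\gamma_{12}:=\chi\gamma_2+(1-\chi)\gamma_1$ is a background on $N_1$.
2. The scale is small outside the interior of $Z$, in both $N_1$ and $N_2$.
3. $\chi=1$ on $B(x,\Lambda\rho(x))$ for every $x$ in the frontier of $Z$.

If $h$ is a good metric on $N_2$ that equals $\Pi\gamma_2$ outside $Z$, we define its **graft** on $N_1$ by
$$\mathsf Th=\begin{cases}h&\text{on }Z,\\ \Pi\gamma_{12}&\text{outside }Z.\end{cases}$$
By condition 3 and locality, $\Pi\gamma_{12}=\Pi\gamma_2$ near the frontier of $Z$. So $\mathsf Th$ is smooth and good. It depends continuously on $h,\gamma_1,\gamma_2$, and $\mathsf Th=h$ if the two sides coincide. Moreover,
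$$\mathsf Th=\Pi\gamma_1\ \text{ at every }x\notin Z\text{ with }B(x,\Lambda\rho(x))\cap\mathrm{supp}\,\chi=\emptyset. \tag{7.1}$$

### 7.2. Changing the parameter

**Lemma 7.2.** *Let $r$ be small and set $c'=c^2/10$. Every $s_0\in K$ has a neighborhood $O$ on which there are maps $\mathsf T_{s,s'}$, for $s,s'\in O$, from $r$-admissible metrics on $\mathcal M^{s'}$ to $c'r$-admissible metrics on $\mathcal M^s$. They preserve continuity of families, also when $s$ and $s'$ vary, and $\mathsf T_{s,s}=\mathrm{id}$.*

*Proof.* In $\mathcal M^{s_0}$, let $Z=\{\rho\ge r/2\}$. Let $\chi$ equal $1$ on $\{\rho\ge cr/4\}$ and have compact support in $W=\{\rho>cr/8\}$. Identify $W$ with subsets of the nearby flows by Lemma 4.1.

If $O$ is small enough, then $Z$ contains $\{\rho\ge r\}$ in all these flows, and conditions 1–3 hold for $\gamma_1=g^s$ and $\gamma_2=g^{s'}$. Also $\rho>cr/10$ on $\mathrm{supp}\,\chi$. By (3.3) and (7.1), the graft is $c'r$-admissible. ∎

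### 7.3. Extension over a single flow

**Proposition 7.3.** *For every small $r_0$ there is $r_1\in(0,r_0)$ such that the following holds for all $s\in K$ and $n\ge0$. Every family of $r_0$-admissible metrics on $\mathcal M=\mathcal M^s$ parametrized by $\partial D^n$ extends to a family of $r_1$-admissible metrics parametrized by $D^n$.*

For $n=0$ this says that $r_1$-admissible metrics exist.

*Proof.* We first choose a small constant $\theta>0$, and then a scale $r\ll r_0$. Neither depends on $s$. The constants $c_j$ below depend on neither $r$ nor $s$.

*Step 1: The thick parts.* Let $\mathcal E\subset\mathcal M$ be the union of the closed components of slices on which $\mathrm{Ric}>0$ and $\rho<r_0/2$. By (H1) and the monotonicity of $\min R$, a worldline that enters $\mathcal E$ stays in $\mathcal E$. Put
$$t_i=i\theta r^2,\qquad Z_i=\big(\mathcal M_{t_i}\cap\{\rho\ge r\}\big)\setminus\mathcal E .$$
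Let $W_i$ be the $10\Lambda r$-neighborhood of $Z_i$ in its slice. It is disjoint from $\mathcal E$.

On the frontier of the compact set $Z_i$ we have $\rho=r$. By (3.3), $\rho\ge2c_1r$ on $W_i$, where $c_1$ depends only on $\Lambda$. By bounded geometry, there is a cutoff $\chi_i$ that equals $1$ on the $2\Lambda r$-neighborhood of $Z_i$, is supported in the $4\Lambda r$-neighborhood, and satisfies $|\nabla^j\chi_i|\le Cr^{-j}$ for $j\le m$.

If $\theta$ is small, (3.2) shows that $W_i$ survives throughout $[t_{i-1},t_i]$ with $\rho\ge c_1r$. It also shows that the metric on $W_i$ changes by $O(\theta)$ at the local scale. We identify $W_i$ with its images along worldlines. For $u,u'\in[t_{i-1},t_i]$, the metric $\chi_ig_{u'}+(1-\chi_i)g_u$ is then a background, with $\varepsilon_1/2$ in place of $\varepsilon_1$.

A point with $\rho\ge r_0$ at such a time $u$ survives until $t_i$ with $\rho\ge r_0/2$. Hence
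$$\mathcal M_u\cap\{\rho\ge r_0\}\subset Z_i. \tag{7.2}$$

*Step 2: Ground is lost only near tips.* Let
$$V_i=\{y\in\mathcal M_{t_{i-1}}:\ y\in W_i,\ \rho(y)\le r\}.$$

**Claim.** *Fix $\theta$ sufficiently small. There is $a_1$ such that, as $r\to0$, every limit of rescaled slices pointed at points of the sets $V_i$ is a Bryant soliton with base point in $B_{a_1}$.*

*Proof of the Claim.* Consider such a sequence of points $y$, with $i$ and $s$ allowed to vary. We have $c_1r\le\rho(y)\le r$, and the limit is a model by (F2).

If the limit were compact, then eventually $y\in\mathcal E$. This is impossible, because $\mathcal E$ is forward invariant and misses $W_i$ at time $t_i$.

Suppose the limit is the cylinder or its quotient. There is a point $x\in Z_i$ whose distance from $y$ at time $t_{i-1}$ is at most $20\Lambda r$. On the cylinder, $\rho$ is constant and $\partial_t\rho^2=-1$. Since $\partial_tR=\Delta R+2|\mathrm{Ric}|^2$, we get
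$$\rho^2(x,t_{i-1})\le(1+o(1))r^2,\qquad\partial_t\rho^2(x,t_{i-1})=-1+o(1).$$
The second derivative bound in (3.2) now gives
$$\rho^2(x,t_i)\le\big(1-\theta+C\theta^2+o(1)\big)r^2 ,$$
with $C$ independent of $\theta$. For $\theta<1/(2C)$ this contradicts $x\in Z_i$.

By (K2), every limit is therefore a Bryant soliton. The set of limits is closed by a diagonal argument. A Bryant soliton whose base point goes to infinity converges to the cylinder, so the base points stay bounded. This proves the Claim.

*Step 3: Caps and the background.* By the Claim, the tips of these solitons have scale between $c_2r$ and $2r$. Choose $a\ge\max(a_0,a_1+2)$ so large that $c_2\rho_{\bar g}>2$ outside $B_a$. Then choose $b$ so that $B_{b-1}$ contains $B(x,2\Lambda\rho(x))$ for all $x\in B_{a+3}$, with respect to $\bar g$.

For small $r$, each point of $V_i$ lies in $\psi(B_{a_1+1})$ for an embedding $\psi:B_b\to\mathcal M_{t_{i-1}}$ that is as close as we wish to a homothety. If two such images meet, they lie in a common, larger, nearly Bryant ball. The two embeddings then nearly agree up to a rotation, since every self-homothety of $\bar g$ lies in $O(3)$.

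Choose a maximal collection of such embeddings with disjoint images, and call them **caps**. There are finitely many, and
$$V_i\subset\bigcup_\psi\psi(B_a),\qquad\psi(B_{a+3}\setminus B_a)\subset Z_{i-1}. \tag{7.3}$$
The second inclusion holds by the choice of $a$, and because a component that meets $V_i$ is not in $\mathcal E$.

Take $\eta\ll\theta r^2$, and extend each cap along worldlines to the times $|t-t_{i-1}|\le2\eta$. Using a cutoff in these regions, perturb $g$ to a background $\gamma$. We arrange that $\psi^*\gamma$ is a fixed constant multiple of $\bar g$ on $B_{b-1}$ for $|t-t_{i-1}|\le\eta$. By Proposition 5.1(b), $\Pi\gamma=\gamma$ on $\psi(B_{a+3})$ at those times.

For small $r$ and $\eta$, the perturbation is as small as we wish at the local scale. In particular, $\chi_i\gamma_{u'}+(1-\chi_i)\gamma_u$ is still a background for $u,u'\in[t_{i-1},t_i]$. The scale on the caps is comparable to $r$, hence much smaller than $r_0$.

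Now fix $r$. Choose $r_1=c_3r$ so that, whenever $\rho(x)\le r_1$, the ball $B(x,\Lambda\rho(x))$ misses all caps and all $W_i$. This is possible by (3.3). Then $\Pi\gamma=\Pi g$ on $\{\rho\le r_1\}$.

Replacing $\Pi g$ by $\Pi((1-\lambda)g+\lambda\gamma)$ on $\{\rho\le r_0\}$ is a homotopy of the given family through $r_1$-admissible metrics. So we may assume that the given metrics $h^p$ equal $\Pi\gamma$ on $\{\rho\le r_0\}$. Extend them radially to all $p$ near $\partial D^n$.

*Step 4: Backward induction.* We construct good metrics $H^p_t$, continuous in $p\in D^n$ and $t\ge t_i$, such that:

- (a) $H^p=h^p$ for $p$ near $\partial D^n$;
- (b) $H^p=\Pi\gamma$ on $\{\rho\le r_1\}$;
- (c) $H^p_{t_i}=\Pi\gamma$ outside $Z_i$.

For large $i$ the slices are empty and there is nothing to do. Suppose that $H$ has been constructed for $t\ge t_i$.

For $u,u'\in[t_{i-1},t_i]$, let $\mathsf T_{u,u'}$ be the graft from time $u'$ to time $u$ defined by $Z_i$, $\chi_i$ and $\gamma$. Conditions 1–3 hold by Steps 1 and 3 and by (7.2).

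Choose $\mu:D^n\to[0,1]$ equal to $1$ near $\partial D^n$ and supported in the neighborhood where (a) holds. Put $u'=(1-\mu(p))t_i+\mu(p)u$ and
$$H^p_u=\begin{cases}\mathsf T_{u,u'}\,h^p_{u'}&\text{if }p\in\mathrm{supp}\,\mu,\\ \mathsf T_{u,t_i}\,H^p_{t_i}&\text{if }\mu(p)=0.\end{cases}$$
These grafts are defined by (7.2) and (c), and the two formulas agree where both apply. This extends $H$ continuously to $t\ge t_{i-1}$. Property (a) holds because $\mathsf T_{u,u}=\mathrm{id}$, and (b) holds by (7.1).

Consider a point $y\in\mathcal M_{t_{i-1}}$ outside $Z_{i-1}\cup V_i$. If $y\in\mathcal E$, its component misses $W_i$. Otherwise $\rho(y)<r$ and $y\notin W_i$, so $B(y,\Lambda\rho(y))$ misses $\mathrm{supp}\,\chi_i$. In both cases (7.1) gives $H^p=\Pi\gamma$ at $y$. Thus (c) can fail at time $t_{i-1}$ only on $V_i$.

On each cap $\psi(B_{a+3})$, apply Lemma 6.1, after rescaling, with
$$P=D^n\times[t_{i-1},t_{i-1}+\eta],\qquad P_0=\partial D^n\times[t_{i-1},t_{i-1}+\eta].$$
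Its hypothesis holds by (a) and the choice of $\gamma$. Replace $H^p_u$ by the stage $1-(u-t_{i-1})/\eta$ of the resulting homotopy.

This preserves continuity, (a) and (b). At time $t_{i-1}$ we now have $H^p=\Pi\gamma$ on each $\psi(B_a)$, and nothing has changed outside the sets $\psi(B_{a+3})$. By (7.3), property (c) holds at time $t_{i-1}$.

At $i=0$ we obtain the required extension. ∎

## 8. Proofs of the main theorems

*Proof of Theorem 1.3.* Fix a small $r_{-1}$. For $0\le j\le\dim K$, let $r_j$ be the scale that Proposition 7.3 associates to $c'r_{j-1}$. Subdivide $K$ so finely that, for each $j$, every simplex lies in a neighborhood given by Lemma 7.2 for the scale $r_{j-1}$.

By induction over skeleta, we construct a map $\phi:K\to K$ that sends each simplex into itself, together with a continuous family of metrics $h^p$ on $\mathcal M^{\phi(p)}$. Over the $j$-skeleton these metrics will be $r_j$-admissible. Over $L$ we take $\phi=\mathrm{id}$ and $h^p=g^p$.

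Let $\sigma\not\subset L$ be a $j$-simplex, and pick $s_\sigma\in\sigma$. Write $\sigma$ as the union of a collar $\partial\sigma\times[0,1]$ and an inner disk. On the collar set
$$\phi(p,\lambda)=(1-\lambda)\phi(p)+\lambda s_\sigma,\qquad h^{(p,\lambda)}=\mathsf T_{\phi(p,\lambda),\phi(p)}\,h^p .$$
On the boundary of the inner disk, this is a family of $c'r_{j-1}$-admissible metrics on the single flow $\mathcal M^{s_\sigma}$. Extend it over the disk by Proposition 7.3, with $\phi=s_\sigma$ there. This completes the induction.

Restricting to time $0$ gives a good fiberwise metric on the pullback of the bundle by $\phi$, equal to the given one over $L$. Since $\phi$ is homotopic to the identity relative to $L$, this pullback is isomorphic to the original bundle relative to $L$. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.3(P) to the trivial bundle over $(D^n,\partial D^n)$. It shows that $\mathrm{Met}_{PSC}(M)$ is weakly contractible. This space is open in a Fréchet space, so it is contractible [Pa]. ∎

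*Proof of Theorem 1.2.* We first construct a continuous retraction from the space of conformally flat metrics on $M$ to $\mathrm{Met}_{CC}(M)$, following Kuiper [Ku]. Let $h$ be conformally flat, with developing map $\mathrm{dev}:\tilde M\to S^3$.

*Case 1: $M$ is a spherical space form.* Then $\mathrm{dev}$ is a diffeomorphism. Compose it with a Möbius transformation so that the image of the volume measure of $h$ has center of mass at the origin. This normalization is unique up to $O(4)$ and continuous in $h$ [DE]. By uniqueness, the pullback of the unit round metric descends to $M$.

*Case 2: $M$ is a quotient of the cylinder.* Let $\alpha$ generate an infinite cyclic subgroup of finite index in $\pi_1(M)$. Its holonomy is elliptic, parabolic or loxodromic. Accordingly, it preserves a complete round, flat or cylindrical conformal metric on $S^3\setminus F$, where $F$ has $0$, $1$ or $2$ points.

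The set $\mathrm{dev}^{-1}(F)$ is discrete. The pullback metric on its complement is complete, because $\alpha$ acts cocompactly. So $\mathrm{dev}$ maps this complement diffeomorphically onto the simply connected manifold $S^3\setminus F$. If $\mathrm{dev}^{-1}(F)$ were nonempty, it would be infinite, and its complement would have infinitely many ends. Hence it is empty, and $F$ has two points because $\tilde M$ has two ends.

The unit cylindrical metric on $S^3\setminus F$ is invariant under all Möbius transformations that preserve $F$. It therefore descends to $M$. It is continuous in $h$, since $F$ is the fixed point set of a loxodromic element that varies continuously.

In both cases the construction fixes every $h\in\mathrm{Met}_{CC}(M)$. Together with Theorem 1.3(C), this shows that $\mathrm{Met}_{CC}(M)$ is weakly contractible.

Finally, $\mathrm{Met}_{CC}(M)$ is a retract of an open set of metrics. In Case 1 use (H1) and rescale. In Case 2 apply $\gamma\mapsto\gamma^\circ$ on the universal cover, followed by the retraction above. So $\mathrm{Met}_{CC}(M)$ is an absolute neighborhood retract, and it is contractible [Pa]. ∎

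**Corollary 8.1.** *In the setting of Theorem 1.3, let $(g^s)_{s\in K}$ be a fiberwise metric with $g^s\in\mathrm{Met}_{CC}$ for $s\in L$. Then it is homotopic, relative to $L$, to a fiberwise conformally flat PSC metric. The homotopy consists of PSC metrics over every $s$ for which $g^s$ is PSC.*

*Proof.* Let $h$ be the extension of $g|_L$ given by Theorem 1.3(C). Run the Ricci flow from $g^s$ for a short time that is continuous in $s$ and vanishes exactly on $L$. Call the result $\hat g$.

Since $M$ has no flat metric, $\hat g$ is PSC over the closed set $\{s:R_{g^s}\ge0\}$. Hence it is PSC over a subcomplex $K'$, of a subdivision of $K$, that contains this set. Apply Theorem 1.3(P) to $K'\times[0,1]$ relative to $(K'\times\{0,1\})\cup(L\times[0,1])$. This gives a PSC homotopy from $\hat g$ to $h$ over $K'$, stationary over $L$. It extends to a homotopy from $\hat g$ to $h$ over $K$ by convexity of the space of all metrics. ∎
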